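\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\def\A{{\mathbb A}}
\def\E{{\mathcal E}}
\def\W{{\mathcal W}}
\def\OO{{\mathcal O}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Conn}{Conn}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pr}{pr}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title[The fibers of the de Rham Hitchin map]{On the fibers of the de Rham Hitchin map in large characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every irreducible component of every fiber of the $p$-curvature Hitchin map on the moduli space of stable connections over a curve dominates the moduli space of stable bundles, once $p$ is large compared with the rank and the genus. We also show that the Hitchin map is finite on the connections of any stable bundle, very stable or not, and that the nonempty Frobenius strata have the expected dimension.
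\end{abstract}

\maketitle

We study the vector bundles on a curve in characteristic $p$ that carry a connection whose $p$-curvature has a prescribed characteristic polynomial. For connections with zero $p$-curvature, this is the study of pullback by Frobenius, which is known to be dominant on moduli spaces \cite{osserman}. The other components of the nilpotent cone were recently considered by Pauly and Pham \cite{paulypham} in rank $2$. They prove that at least one of them dominates the moduli space of bundles, and leave open the problem of deciding which ones do. They also prove that the Hitchin map is finite on the connections of a very stable bundle, and ask whether the converse holds, as it does for Higgs fields \cite{paulypeon}. We answer both questions in every rank, for every curve and for every fiber of the Hitchin map, provided $p$ exceeds a bound depending only on the rank and the genus. Such a bound is necessary. Ours is not explicit, and we do not determine what happens below it.

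Let $X$ be a smooth connected projective curve of genus $g\geq 2$ over an algebraically closed field of characteristic $p$. We fix a point $x\in X$, and write $K$ for the canonical bundle and $F:X\to X'$ for the relative Frobenius. The degree of a bundle with a connection is divisible by $p$. Given $r\geq 2$ and $d\in\mathbb Z$, let $M$ be the moduli space of semistable connections $(V,\nabla)$ of rank $r$ and degree $pd$, and let $M^s\subset M$ be the stable locus. Let $U$ be the moduli space of stable bundles of the same rank and degree. The characteristic polynomial of the $p$-curvature defines the Hitchin map \cite{laszlopauly}
$$h:M\to \A=\bigoplus_{i=1}^r H^0(X',K_{X'}^i).$$
Both $U$ and $\A$ have dimension
$$n=r^2(g-1)+1.$$
We will produce a number $p_0=p_0(g,r)>r$ for which the following three statements hold.

\begin{theorem}\label{main}
Let $p\geq p_0$, and let $\Lambda$ be an irreducible component of a fiber of $h:M^s\to\A$. Then $\dim\Lambda=n$, and the connections whose underlying bundle is not stable have codimension at least $(r-1)(g-1)$ in $\Lambda$. On their complement, the forgetful map to $U$ is quasi-finite and dominant.
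\end{theorem}

\begin{theorem}\label{finite}
Let $p\geq p_0$, and let $V$ be any bundle of rank $r$ and degree $pd$.
\begin{itemize}
\item[(i)] The semistable connections on $V$ give only finitely many points in each fiber of $h:M\to \A$.
\item[(ii)] If $V$ is stable, the Hitchin map $\Conn(V)\to\A$ on the affine space of all connections on $V$ is finite, flat and surjective.
\end{itemize}
\end{theorem}

\begin{theorem}\label{proper}
Let $p\geq p_0$, and let $Y\subset M^s$ be a locally closed subset such that membership of $(V,\nabla)$ in $Y$ depends only on the isomorphism class of $V$. Then every $\Lambda$ as in Theorem \ref{main} meets $Y$ properly:
$$\dim_y(Y\cap\Lambda)=\dim_yY-n\quad\text{for all }y\in Y\cap \Lambda.$$
\end{theorem}

In the setting of \cite{paulypham}, the rank is $2$ and the determinant is trivial. Besides the connections with zero $p$-curvature, the nilpotent cone consists of loci $C_2,\ldots,C_g$ of pure dimension $3g-3$. At a general point of $C_k$, the only invariant line subbundle has degree $p(1-k)$, so the connection is stable. Tensoring a component of $C_k$ with the Frobenius pullbacks of degree zero line bundles, we obtain an irreducible family of dimension $n$ in $h^{-1}(0)$. Theorem \ref{main} thus shows that {\it all} the $C_k$ are dominant for $p\geq p_0$. This fails for small $p$: a general bundle has no line subbundle of degree greater than $(1-g)/2$, so $C_k$ is not dominant when $2p(k-1)<g-1$.

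Theorem \ref{finite}(ii) applies to stable bundles which are not very stable, and so answers the second question of \cite{paulypham} in the negative. Part (i) extends to arbitrary bundles, for large $p$, the finiteness theorem for nilpotent opers of Mochizuki \cite{mochizuki} and Joshi--Pauly \cite{joshipauly}.

Theorem \ref{proper} applies to the Frobenius stratification. By Cartier descent, $E\mapsto (F^{\star}E,\nabla^{\rm can})$ identifies the moduli space of stable bundles of rank $r$ and degree $d$ on $X'$ with a component of the nilpotent cone in $M^s$. Hence the locus where $F^{\star}E$ has a given Harder--Narasimhan polygon has, at each of its points, the same codimension as the corresponding locus in $M^s$. The dimensions of these strata were studied in rank $2$ in \cite{jrxy}, \cite{mochizuki}, \cite{joshipauly}, and for $(r,g,p)=(3,2,3)$ in \cite{li}.

The proof rests on the vanishing of one intersection number. An infinite family of connections on a fixed bundle, inside a fiber of $h$, closes up to a complete curve in $M$, on which the determinant of cohomology has nonzero degree. We show that this degree is zero. It is a sum of local contributions from the points where the bundle jumps. In characteristic zero these vanish by a computation with the Atiyah class. To carry the vanishing to characteristic $p$, for curves of unbounded degree, we lift it to a Quot scheme over $\mathbb Z$, where it becomes a finite set of equations of integral dependence.

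We use the following known facts.

\begin{itemize}
\item The space $M$ is a good quotient of a subscheme of a Quot scheme, by the construction of Simpson \cite{simpson}, extended to all characteristics by Langer \cite{langer}. The construction gives an ample line bundle. Writing $P(m)=\chi(V(mx))$, for $m\gg\ell\gg0$ a positive power of
\begin{equation}\label{ample}
\det H^0(V(mx))^{P(\ell)}\otimes\det H^0(V(\ell x))^{-P(m)}
\end{equation}
descends to an ample line bundle on $M$.

\item The map $h:M\to\A$ is proper \cite{groechenig}, \cite{decataldozhang}, \cite{langer2}. For a good quotient, an arc whose generic point lifts can be lifted entirely, after a finite base change and a translation by the group \cite[Lemma 5.3]{mumford}. Consequently, suppose a family of semistable connections over a punctured smooth curve has a characteristic polynomial which extends over the puncture. Then after a finite base change, the family extends as a family of semistable connections.

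\item The space $M^s$ is smooth of dimension $2n$, and carries a universal family \'etale locally. Indeed, for a stable connection the de Rham cohomology of $\End V$ has dimensions $1,2n,1$. The trace identifies the obstructions with those for the determinant, which vanish.

\item A bundle $V$ is semistable if and only if $H^0(V\otimes G)=H^1(V\otimes G)=0$ for some nonzero bundle $G$ \cite{faltings}.
\end{itemize}

We now introduce the intersection number. Let $B$ be a smooth curve, and let $\pr:X\times B\to B$ be the projection. For a bundle $\E$ on $X\times B$ we set
$$\lambda(\E)=\det R\pr_{\star}\big(\E((g-1)x)\big).$$
When $B$ is complete, Grothendieck--Riemann--Roch gives
\begin{equation}\label{grr}
\deg\lambda(\E)=\int_{X\times B}\ch_2(\E).
\end{equation}
If $E$ is a bundle on $X$, an isomorphism $\varphi:E\boxtimes\OO\to\E$ over a dense open subset of $B$ induces a rational section $\lambda(\varphi)$ of $\lambda(\E)\otimes\lambda(E\boxtimes \OO)^{-1}$.

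Suppose that $B$ is complete, that $(\W,\nabla)$ is a family of semistable connections of rank $r$ and degree $pd$ parametrized by $B$, and that
\begin{equation}\label{constant}
\W\cong V\boxtimes\OO\quad\text{over a dense open subset of }B.
\end{equation}
We claim that for $p\geq p_0$,
\begin{equation}\label{key}
\int_{X\times B}\ch_2(\End\W)=0.
\end{equation}

To see this, let $W$ be a fiber of $\W$. No proper step of its Harder--Narasimhan filtration is preserved by $\nabla$, so consecutive slopes differ by at most $2g-2$. Thus $\mu_{\max}(W)-\mu_{\min}(W)\leq(r-1)(2g-2)$. A bundle with $\mu_{\min}>2g-1$ is globally generated. Applying this to twists of $W$ and $W^{\vee}$, we find that $\End W$ becomes globally generated after twisting by a line bundle of degree at most
$$c=4g+(r-1)(2g-2).$$
In particular $\mu_{\min}(\End W)\geq-c$, a bound independent of $p$ and $d$. We choose $p_0>r$ according to Lemma \ref{large} below, for genus $g$, rank $r^2$ and this constant $c$. The lemma applies to $\E=\End\W$, with its induced connection along $X$ and the isomorphism $\varphi$ induced by \eqref{constant}. It says that $\lambda(\varphi)$ has no zeros or poles. Now \eqref{key} follows from \eqref{grr}.

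By \eqref{constant}, $\det\W$ is the exterior product of $\det V$ with a line bundle on $B$, say of degree $e$. Hence
$$\int\ch_2(\End\W)=2r\int\ch_2(\W)-2pde.$$
Let $G$ be any class in the $K$-theory of $X$ with $\chi(V\otimes G)=0$, that is, $r\chi(G)=-pd\,\rk G$. Then Grothendieck--Riemann--Roch and \eqref{key} give
\begin{equation}\label{zero}
\deg\det R\pr_{\star}(\W\otimes G)=\rk G\int\ch_2(\W)+e\chi(G)=\frac{\rk G}{2r}\int\ch_2(\End\W)=0.
\end{equation}

We deduce Theorem \ref{finite}. Suppose that (i) fails for $V$ and $a\in\A$. There is then a smooth curve mapping to $\Conn(V)$, parametrizing semistable connections with characteristic polynomial $a$, whose map to $M$ is not constant. After a finite base change, the family extends over the punctures. We obtain $(\W,\nabla)$ over a complete curve $B$, satisfying \eqref{constant}. The bundle \eqref{ample} has positive degree on $B$. This contradicts \eqref{zero} for
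$$G=P(\ell)[\OO(mx)]-P(m)[\OO(\ell x)].$$

For (ii), let $V$ be stable. Its Atiyah class lies in $H^1(\End V\otimes K)=H^0(\End V)^{\vee}$, and its value on the identity is, up to sign, the degree of $V$ modulo $p$. The class therefore vanishes, and $\Conn(V)$ is a nonempty affine space of dimension $h^0(\End V\otimes K)=n$. It suffices to prove that $\Conn(V)\to\A$ is proper. A proper map between affine spaces of the same dimension is finite, hence flat and surjective.

If the map is not proper, some smooth curve in $\Conn(V)$ escapes to infinity at a puncture $b$, while its image in $\A$ has a limit there. After a finite base change, we extend the family of connections over $b$. Gluing the underlying bundle to $V\boxtimes\OO$ over the remaining punctures, we get a bundle $\W$ over a complete curve $B$. The connection need not extend over those other punctures, but $\lambda(\varphi)$ is invertible there by construction. Lemma \ref{large} applies at $b$, so \eqref{key} and \eqref{zero} still hold.

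Choose a nonzero bundle $G$ such that $V\otimes G$ has no cohomology. The canonical section of $\det R\pr_{\star}(\W\otimes G)^{-1}$ is nonzero. By \eqref{zero} it vanishes nowhere, so the bundle $\W_b$ is semistable. Multiply the isomorphism $V\boxtimes\OO\to\W$ by a power of a local parameter at $b$, so that it is regular and not identically zero along $X\times b$. A nonzero map $V\to\W_b$ from a stable to a semistable bundle of the same rank and degree is an isomorphism. Thus $\W\cong V\boxtimes\OO$ near $b$. Rescaling by functions on $B$ does not change a connection along $X$, so our curve has a limit in $\Conn(V)$. This contradiction proves Theorem \ref{finite}.

We turn to Theorem \ref{proper}. Let $T$ be an irreducible closed subset of $Y\cap h^{-1}(a)$. Choose an irreducible variety $T'$, \'etale over $T$, which carries a universal family $(V_t,\nabla_t)$. After shrinking $T'$, the number $j=h^0(\End V_t)$ is constant, and the spaces $H^0(\End V_t\otimes K)$ form a vector bundle over $T'$ of rank $r^2(g-1)+j$. Let $H$ be the open subset of its total space consisting of the pairs $(t,\phi)$ for which $\nabla_t+\phi$ is stable. It is irreducible and contains the zero section. Consider
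$$H\to T'\times Y,\qquad (t,\phi)\mapsto\big(t,(V_t,\nabla_t+\phi)\big).$$
The fibers are orbits of $\operatorname{Aut}V_t$, whose stabilizers are the scalars. The image therefore has dimension
$$\dim T+r^2(g-1)+j-(j-1)=\dim T+n.$$
By Theorem \ref{finite}(i), the projection of this image to $Y$ has finite fibers. We obtain an irreducible constructible subset of $Y$ of dimension $\dim T+n$, whose closure contains $T$. Hence
\begin{equation}\label{upper}
\dim T\leq\dim_yY-n\quad\text{for all }y\in T.
\end{equation}
For $Y=M^s$ this gives $\dim\Lambda\leq n$, and equality holds because the fibers of $h$ are cut out by $n$ equations. For general $Y$, the smoothness of $M^s$ gives
$$\dim_y(Y\cap\Lambda)\geq\dim_yY+n-2n.$$
Together with \eqref{upper}, this proves Theorem \ref{proper}.

Finally, take for $Y$ the locus where the underlying bundle is not stable. By Lemma \ref{unstable} and Theorem \ref{proper}, it meets $\Lambda$ in codimension at least $(r-1)(g-1)$. On the complement, the map to $U$ has finite fibers by Theorem \ref{finite}(i). Since $U$ is irreducible of dimension $n$, the map is dominant. This establishes Theorem \ref{main}.

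It remains to prove the lemmas. The first is a localization of characteristic classes in the manner of Baum--Bott \cite{baumbott}. It is closely related to the identification of the moduli of connections with the torsor of connections on the determinant bundle \cite{faltings}, \cite{benzvifrenkel}. Limits of connections on a fixed bundle in characteristic zero also appear in a question of Simpson \cite{simpson2}, studied in rank $2$ in \cite{dimakisschulz}.

\begin{lemma}\label{residue}
Let $(X,x)$ be a pointed smooth projective curve and $B$ a smooth curve over an algebraically closed field of characteristic zero. Let $\E$ be a bundle on $X\times B$ with a connection along $X$, and let $\varphi:E\boxtimes\OO\to\E$ be an isomorphism over a dense open subset of $B$. Then $\lambda(\varphi)$ has no zeros or poles on $B$.
\end{lemma}

{\bf Proof.} Fix $b\in B$. After shrinking $B$, we may assume that $\varphi$ is an isomorphism over $B\setminus b$. Let $\overline B$ be the smooth completion of $B$. We use $\varphi$ to glue $\E$ to the bundle $E\boxtimes\OO$ over $\overline B\setminus b$, and call the result $\overline\E$. By \eqref{grr},
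$$\operatorname{ord}_b\lambda(\varphi)=\int_{X\times\overline B}\ch_2(\overline\E).$$
The splitting $\Omega_{X\times \overline B}=K\oplus K_{\overline B}$ decomposes the Atiyah class \cite{atiyah} of $\overline\E$ as a sum $\alpha_X+\alpha_B$, where
$$\alpha_X\in H^1(\End\overline\E\otimes K),\qquad\alpha_B\in H^1(\End\overline\E\otimes K_{\overline B}).$$
These are the obstructions to the existence of connections along the two factors. Since $K$ and $K_{\overline B}$ have rank one, the image of $\ch_2(\overline\E)$ in $H^2(\Omega^2)$ is, up to sign,
$$\tfrac12\tr\big((\alpha_X+\alpha_B)^2\big)=\tr(\alpha_X\cup\alpha_B).$$
By hypothesis, $\alpha_X$ vanishes on $X\times B$, so it lifts to cohomology with support in $X\times(\overline B\setminus B)$. The class $\alpha_B$ vanishes on $X\times(\overline B\setminus b)$, where the bundle is pulled back from $X$, so it lifts to cohomology with support in $X\times b$. The two supports are disjoint, and the product is zero. As the characteristic is zero, the integer $\operatorname{ord}_b\lambda(\varphi)$ vanishes. \qed

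\medskip
In characteristic $p$ the same argument shows only that the order is divisible by $p$. The next lemma removes the ambiguity for bounded families, with no restriction on the curve $B$.

\begin{lemma}\label{large}
Given positive integers $g\geq 2$, $\rho$ and $c$, there is a number $p_0$ with the following property. The conclusion of Lemma \ref{residue} holds in every characteristic $p\geq p_0$, provided $X$ has genus $g$ and the fibers of $\E$ have rank $\rho$, degree $0$ and $\mu_{\min}\geq-c$.
\end{lemma}

{\bf Proof.} Put $N=c+2g$. If a bundle of rank $\rho$ and degree $0$ has $\mu_{\min}\geq-c$, its twist by $\OO(Nx)$ is globally generated and has no $H^1$. The bundle is thus a quotient of $\OO(-Nx)^{\oplus \nu}$, where $\nu=\rho(N+1-g)$. We construct schemes of finite type over $\mathbb Z$,
$$I\to Q\to S.$$
The scheme $S$ carries a family of pointed curves of genus $g$ and a bundle $\mathbf E$ on this family, such that every triple $(X,x,E)$ allowed in the lemma occurs as a geometric fiber. It is obtained from an atlas of the stack of pointed curves and a relative Quot scheme. Passing to the disjoint union of a finite open cover, we take $S$ affine.

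Next, consider the relative Quot scheme over $S$ of locally free quotients of $\OO(-Nx)^{\oplus\nu}$ of rank $\rho$ and degree $0$, with universal quotient $\mathbf F$. The scheme $Q$ parametrizes a point of it together with a connection on the quotient. A connection is a splitting of the sequence of first jets, so $Q$ is affine and of finite type over the Quot scheme. Lastly, $I\to Q$ is the affine morphism parametrizing isomorphisms $\mathbf E\to\mathbf F$.

Cover $Q$ by finitely many affine open sets $Q_i$, and on each fix a trivialization of $\lambda(\mathbf F)\otimes\lambda(\mathbf E)^{-1}$. On the preimage $I_i$ of $Q_i$, the universal isomorphism then defines a unit $u_i$. Call a point $s\in S$ {\it good} if, for every $i$, the restrictions of $u_i$ and $u_i^{-1}$ to the fiber $I_{i,s}$ are integral over the ring $\OO(Q_{i,s})$.

We first check that the lemma holds for any triple $(X,x,E)$ lying over a good point. Let $b\in B$. Choosing a basis of $\pr_{\star}\E(Nx)$ near $b$, we lift the family with its connection to a map $\operatorname{Spec}\OO_{B,b}\to Q_{i,s}$, for some $i$. The isomorphism $\varphi$ lifts the generic point further to $I_{i,s}$, and $\lambda(\varphi)$ is the pullback of $u_i$. This rational function and its inverse are both integral over $\OO_{B,b}$. It is therefore a unit.

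We next show that all points $s$ of characteristic zero are good. We may pass to the algebraic closure of the residue field. Let $u=u_i^{\pm1}$, let $J$ be an irreducible component of $I_{i,s}$ with its reduced structure, and let $\Gamma$ be the closure of the image of $J$ in $Q_{i,s}\times\mathbb P^1$ under the projection and $u$. Suppose that $\Gamma$ meets $Q_{i,s}\times\infty$. Then there are a smooth pointed curve $(B,b)$ and a map $B\setminus b\to J$, whose projection to $Q_{i,s}$ extends over $b$, and along which $u$ has a pole at $b$. This contradicts Lemma \ref{residue}. Thus $\Gamma$ is both proper and affine over $Q_{i,s}$, hence finite, and $u$ satisfies a monic equation on $J$. We multiply these equations over all components $J$ and raise the product to a power, obtaining a monic equation on $I_{i,s}$.

Finally, let $Z$ be an irreducible component of the closure of the set of points of $S$ which are not good, with its reduced structure. If the generic point of $Z$ were good, the finitely many equations of integral dependence would hold over a dense open subset of $Z$, after clearing denominators. This is impossible, since the points which are not good are dense in $Z$. Hence the generic point of $Z$ has positive characteristic. There are finitely many components $Z$, and any $p_0$ larger than their characteristics has the required property. \qed

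\begin{lemma}\label{unstable}
The points of $M^s$ whose underlying bundle is not stable form a closed subset of codimension at least $(r-1)(g-1)$.
\end{lemma}

{\bf Proof.} The subset is closed because stability is open. Let $\mathcal S_j$ be the stack of non-stable bundles of rank $r$ and degree $pd$ with $h^0(\End V)=j$. The connections on such a bundle form an affine space of dimension $r^2(g-1)+j$, or the empty set. Stable connections have a one-dimensional automorphism group. The points of $M^s$ over $\mathcal S_j$ thus have dimension at most $\dim\mathcal S_j+j+n$, and we must show that
\begin{equation}\label{count}
\dim\mathcal S_j+j\leq n-(r-1)(g-1).
\end{equation}

A non-stable bundle is an extension whose subbundle and quotient have ranks $r_1,r_2>0$ and slopes $\mu_1\geq\mu_2$. The stack of such extensions has dimension
$$(r^2-r_1r_2)(g-1)-r_1r_2(\mu_1-\mu_2)\leq n-1-(r-1)(g-1).$$
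This gives \eqref{count} for $j=1$.

For $j\geq2$, the left side of \eqref{count} is the dimension of the stack of pairs $(V,u)$, where $V\in\mathcal S_j$ and $u$ is a non-scalar endomorphism. By \cite[Section 6]{bdh}, in any characteristic the stack of sheaves with a nilpotent endomorphism $v$ has local dimension $(g-1)\sum r_i^2$, where $r_i$ is the rank of $\operatorname{im}v^{i-1}/\operatorname{im}v^i$. We decompose $V$ into the generalized eigenbundles of $u$, and list the nonzero numbers $r_i$ for all of them as $r_1,\ldots,r_t$. Then $\sum r_i=r$, there are at most $t$ eigenvalues, and $t\geq2$ because $u$ is not scalar. The pairs of this type have dimension at most $t+(g-1)\sum r_i^2$. Since
$$r^2-\sum r_i^2=\sum r_i(r-r_i)\geq t(r-1),$$
this is at most
$$n-1+t-t(r-1)(g-1)\leq n-(r-1)(g-1).$$
This proves \eqref{count}. \qed

\end{document}
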